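\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{Morita equivalence classes of $3$-blocks with abelian defect groups having distinct invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
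Let $D$ be a direct product of any number of cyclic $3$-groups of pairwise different orders. We determine the Morita equivalence classes of blocks with defect group $D$ over a suitable discrete valuation ring, and give a formula for their number. Each such block is Morita equivalent to a tensor product of principal blocks of groups $PSL_2(q)$ and a block with normal defect group. When $D$ has rank two, Brou\'e's abelian defect group conjecture follows.
\end{abstract}

\section{Introduction}

Fix a $p$-modular system $(K,\cO,k)$, with $k$ algebraically closed and $K$ large enough for the groups considered. Donovan's conjecture asserts that the blocks with a given defect group fall into finitely many Morita equivalence classes. A proof has been announced in~\cite{OAI}, but finiteness does not tell us what the classes are. For $p=2$ they have been listed for many abelian defect groups, starting from the description of the blocks of quasisimple groups in~\cite{EKKS}. Eaton and Livesey~\cite{EL} treat all abelian $2$-groups of rank at most four and survey the earlier work, and further cases appear in~\cite{ZZ2}.

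Much less is known for odd $p$. According to~\cite{EL}, the only abelian groups of odd order with a complete list were the cyclic $3$-groups and $C_5$. There are results for special kinds of block, such as principal $3$-blocks with abelian defect groups~\cite{Ko} and blocks with one simple module~\cite{ZZ}, and there is a classification for the nonabelian groups $p_+^{1+2}$ with $p\geq 5$~\cite{AE}. To our knowledge no list has been obtained for any noncyclic abelian group of odd order. We give one for a family of abelian $3$-groups of unbounded rank.

From now on $p=3$. An abelian $3$-group has \emph{distinct invariants} if it is of the form
\[D=C_{3^{a_1}}\times\cdots\times C_{3^{a_r}},\qquad 1\leq a_1<\cdots<a_r.\]
For $J\subseteq\{1,\ldots,r\}$ let $D_J$ be the product of the factors indexed by $J$. The group $\{\pm1\}^J$ acts on $D_J$ by inverting factors, and is a complement to $O_3(\Aut(D_J))$ in $\Aut(D_J)$. Write $\Gamma_a$ for the basic algebra of the principal block of $\cO PSL_2(q)$, where $3^a$ is the $3$-part of $q+1$. It depends only on $a$.

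A \emph{triple} for $D$ consists of a subset $I\subseteq\{i:a_i\geq2\}$, a subgroup $E\leq\{\pm1\}^{I'}$, where $I'$ is the complement of $I$ in $\{1,\ldots,r\}$, and a class $\alpha\in H^2(E,k^\times)$. Put
\[\Lambda(I,E,\alpha)=\bigotimes_{i\in I}\Gamma_{a_i}\ \otimes\ \cO_\alpha(D_{I'}\rtimes E).\]
This is Morita equivalent to a block with defect group $D$ of a group $\prod_{i\in I}PSL_2(q_i)\times(D_{I'}\rtimes\hat E)$, where $\hat E$ is a central extension of $E$ of $2$-power order.

\begin{theorem}\label{main}
Let $D$ be an abelian $3$-group of rank $r$ with distinct invariants. Let $G$ be a finite group and $B$ a block of $\cO G$ with defect group $D$. Then $B$ is Morita equivalent to $\Lambda(I,E,\alpha)$ for exactly one triple $(I,E,\alpha)$. If $t$ is the number of $i$ with $a_i\geq2$, then the number of Morita equivalence classes of blocks with defect group $D$ is
\[\sum_{j=0}^{t}\binom{t}{j}\prod_{i=0}^{r-j-1}(2^i+1).\]
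\end{theorem}

The first values are in Table~\ref{numbers}. For instance, there are exactly eight classes with defect group $C_3\times C_9$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Rank & $1$ & $2$ & $3$ & $4$\\
\hline
$a_1=1$ & $2$ & $8$ & $44$ & $380$\\
$a_1\geq2$ & $3$ & $11$ & $55$ & $435$\\
\hline
\end{tabular}
\caption{Numbers of Morita equivalence classes}\label{numbers}
\end{table}

\begin{corollary}\label{broue}
A block of $\cO G$ with defect group $C_{3^a}\times C_{3^b}$, where $a\neq b$, is derived equivalent to its Brauer correspondent.
\end{corollary}

\begin{remark}
(i) Theorem~\ref{main} falls short of a classification for all abelian $3$-groups. Groups with a direct factor $C_{3^a}\times C_{3^a}$ are not covered, and this includes $C_3\times C_3$. We also do not prove that the equivalences are basic, or that they preserve inertial quotients when $r>2$.

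(ii) The proof uses the classification of finite simple groups. It does not use~\cite{OAI}.
\end{remark}

We follow the plan of~\cite{EL}: crossed products and Picard groups deal with normal subgroups of index prime to $p$, and graded central units and perfect isometries deal with index $p$. Three further ingredients allow the rank to be arbitrary. The factors $\Gamma_a$ are shown to split off every crossed product with a $3'$-group. Field automorphisms are shown not to occur in the defect group in the cases that matter, so that the Bonnaf\'e--Rouquier equivalence can be extended to a subgroup containing $D$. Finally, one family of isolated blocks of ${}^3D_4(q)$, to which that equivalence does not apply, is identified directly.

Section~\ref{background} fixes notation. Section~\ref{units} concerns central units of finite order, and Section~\ref{recognition} gives a criterion for recognising the algebras that occur. Crossed products are treated in Section~\ref{crossed} and quasisimple groups in Section~\ref{quasisimple}. We prove Theorem~\ref{main} in Section~\ref{mainproof} and Corollary~\ref{broue} in Section~\ref{derived}.

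\section{Notation and background}\label{background}

Our general reference is~\cite{Lin}. Tensor products are over $\cO$ unless indicated otherwise.

\subsection{Abelian defect groups}

Let $B$ have abelian defect group $D$ and inertial quotient $E$. Then $D=[D,E]\times C_D(E)$, and $[D,E]$ is the \emph{hyperfocal subgroup}. The group $E$ acts faithfully on it. So if $[D,E]$ has distinct invariants and rank $n$, then $E$ embeds in $\{\pm1\}^n$.

\begin{lemma}\label{defect}
A block Morita equivalent over $\cO$ to a block with abelian defect group $D$ has defect groups isomorphic to $D$.
\end{lemma}

\begin{proof}
Heights of characters are preserved, so its defect groups are abelian by~\cite{KM,MNST}. Now apply~\cite{Be}.
\end{proof}

\subsection{Blocks and normal subgroups}

The following standard facts can be found in~\cite[Section 2]{EL} and~\cite[Chapter 6]{Lin}.

\begin{lemma}\label{ND}
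Let $B$ be a block of $\cO G$ with abelian defect group $D$, covering a $G$-stable block $b$ of $N\lhd G$. The block idempotent of $b$ is also a block idempotent of $\cO(ND)$, with defect group $D$. This block of $ND$ has the same hyperfocal subgroup as $b$, and $D$ acts on $b$ by inner automorphisms.
\end{lemma}

Put $\nu(G)=[G:O_{3'}(Z(G))]$. We call $(G,B)$ \emph{reduced} if, for each $N\lhd G$, the block $B$ covers just one block of $N$, and this block is nilpotent only when $N\leq O_3(G)Z(G)$.

\begin{lemma}\label{reduced}
(i) Every block of $\cO G$ is Morita equivalent to a block $C$ of a group $H$ such that $(H,C)$ is reduced and $\nu(H)\leq\nu(G)$.

(ii) If $(G,B)$ is reduced with defect group $D$, and $G/N$ is solvable, then $DN/N$ is a Sylow $3$-subgroup of $G/N$.
\end{lemma}

\begin{proof}
See~\cite[Proposition 6.1]{AE} and~\cite[Lemma 2.4]{Ar}. For the inequality in (i) see~\cite[Section 6]{EL}.
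\end{proof}

\subsection{Standard algebras}\label{standard}

Let $Q=\langle x\rangle$ have order $3^a$, and let $R_a=\cO[\gamma]$, with $\gamma=x+x^{-1}-2$, be the subalgebra of $\cO Q$ fixed by inversion. The Brauer tree of $\Gamma_a$ is a line with two edges and the exceptional vertex at one end. By~\cite{Pl}, $\Gamma_a$ has primitive idempotents $e_1,e_2$ with
\[e_1\Gamma_ae_1=\{(u,v)\in\cO^2:u\equiv v \bmod 3^a\},\qquad e_2\Gamma_ae_2=R_a,\]
\[e_1\Gamma_ae_2=\cO\xi,\qquad e_2\Gamma_ae_1=\cO\eta,\qquad \xi\eta=(0,3^a),\qquad \eta\xi=\sum_{y\in Q}y.\]
We have $\Gamma_1\cong\cO S_3$. The centres of $\Gamma_a$ and $\cO(Q\rtimes C_2)$ are both isomorphic to the ring of pairs $(u,\rho)\in\cO\times R_a$ such that $u$ is congruent modulo $3^a$ to the augmentation of $\rho$. Interchanging the two nonexceptional characters preserves this ring. When $a=1$, so does every permutation of the three characters.

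A \emph{standard algebra} is one of the form
\[\Lambda=\Gamma_{n_1}\otimes\cdots\otimes\Gamma_{n_m}\otimes\cO_\alpha(P\rtimes E),\]
where $m\geq0$, each $n_i\geq2$, $P$ is any abelian $3$-group and $E\leq\Aut(P)$ is an elementary abelian $2$-group. Note that $\Lambda=\Lambda_0\otimes\cO C_P(E)$, where $\Lambda_0$ is obtained by replacing $P$ with $[P,E]$. A block is \emph{standard} if it is Morita equivalent to a standard algebra. By Lemma~\ref{defect}, a standard block whose defect group has distinct invariants is Morita equivalent to some $\Lambda(I,E,\alpha)$.

\section{Central units of finite order}\label{units}

\begin{lemma}\label{torsion}
Every central unit of finite order in a standard algebra $\Lambda$ is a scalar multiple of an element of $C_P(E)$.
\end{lemma}

\begin{proof}
The statement only concerns the centre, so we may replace each $\Gamma_n$ by $\cO(C_{3^n}\rtimes C_2)$ and assume that $\Lambda=\cO_\alpha(P\rtimes E)$. As $Z(\Lambda)$ is local, its units of finite order prime to $3$ are scalars. Let $w$ be a central unit of $3$-power order.

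Multiplication by $w$ is an automorphism of the free right $\cO P$-module $\Lambda$ of rank $|E|$. Its determinant is an $E$-invariant unit of finite order in $\cO P$. By Higman's theorem on torsion units of commutative group rings, it equals $\zeta x$ with $\zeta\in\cO^\times$ and $x\in C_P(E)$. If $\lambda\in\Irr(P)$ has trivial stabiliser in $E$, then $\Lambda\otimes_{\cO P}\lambda$ affords an irreducible character, and $w$ acts on it as a scalar whose $|E|$th power is $\zeta\lambda(x)$. Since $|E|$ is prime to $3$, we may multiply $w$ by a scalar and an element of $C_P(E)$ so that all these scalars are $1$.

Write $[P,E]$ as a direct product of nontrivial $E$-invariant cyclic groups $P_i$. A character which is nontrivial on every $P_i$ has trivial stabiliser. The common kernel in $\cO P$ of these characters is the ideal generated by the elements $\sum_{y\in P_i}y$, so the matrix entries of $w-1$ lie in this ideal. Hence $w$ is congruent to $1$ modulo $3$ on $\Lambda\otimes_{\cO P}\lambda$ for every $\lambda\in\Irr(P)$. A matrix of finite order which is congruent to $1$ modulo $3$ is the identity, so $w=1$.
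\end{proof}

\begin{lemma}\label{closure}
(i) If $G$ is a central product of subgroups $G_i$, and $B$ covers a standard block of each $G_i$, then $B$ is standard.

(ii) Let $N\lhd G$ have index $3$ and let $B$ cover a $G$-stable standard block $b$ of $N$. If $bg$ contains a central unit of $B$ of finite order for some $g\in G\setminus N$, then $B$ is standard.
\end{lemma}

\begin{proof}
(i) The tensor product of the blocks of the $G_i$ is Morita equivalent to a standard algebra $\Lambda_0\otimes\cO C$, where $C=C_P(E)$. We obtain $B$ from it by setting certain central group elements equal to $1$. By Lemma~\ref{torsion} these correspond to elements $\zeta_jx_j$ with $x_j\in C$. Any irreducible character of $B$ gives a character $\lambda$ of $C$ with $\lambda(x_j)=\zeta_j^{-1}$ for all $j$. After twisting $\cO C$ by $\lambda$, the quotient becomes $\Lambda_0\otimes\cO(C/C_0)$, where $C_0$ is generated by the $x_j$.

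(ii) Let $z$ be the unit, so that $B=b\oplus bz\oplus bz^2$. Let $b$ be Morita equivalent to $\Lambda_0\otimes\cO C$. Then $z^3$ corresponds to $\zeta x$ with $x\in C$. Evaluating $z$ on an irreducible character of $B$ on which $C$ acts trivially shows that $\zeta$ is a cube in $\cO$, so we may take $\zeta=1$. Now $B$ is Morita equivalent to $\Lambda_0\otimes\cO C'$, where $C'$ is obtained from $C$ by adjoining a cube root of $x$.
\end{proof}

We write $\omega_\chi$ for the central character of $\chi$, and $*$ for the Brou\'e--Puig construction.

\begin{lemma}\label{UP}
Let $B$ be a block of $\cO G$ with abelian defect group $D$ and inertial quotient $E\cong C_2$ or $C_2\times C_2$. Then $B$ is perfectly isometric to its Brauer correspondent, and there is a homomorphism $C_D(E)\to Z(B)^\times$, $x\mapsto z_x$, such that
\[\omega_{\lambda*\chi}(z_x)=\lambda(x)\,\omega_\chi(z_x)\qquad\text{for }\lambda\in\Irr(D/[D,E]),\ \chi\in\Irr(B).\]
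If $G=ND$ and $B$ covers a $G$-stable block $b$ of $N\lhd G$, then $z_x\in bx$.
\end{lemma}

\begin{proof}
By Usami~\cite{Us} and Puig and Usami~\cite{PU} there is a perfect isometry, commuting with $*$, between $B$ and the source algebra $\cO_\alpha(D\rtimes E)$ of its Brauer correspondent. It induces an isomorphism of centres~\cite{Br}, and we let $z_x$ be the image of $x$. For $\lambda\in\Irr(G/N)$ we have $\lambda*\chi=\lambda\chi$. So the automorphism $g\mapsto\lambda(g)g$ of $B$ multiplies $z_x$ by $\lambda(x)$, which gives the last statement.
\end{proof}

\section{Recognising standard blocks}\label{recognition}

The next lemma is an argument with graduated orders in the manner of Plesken~\cite{Pl}. A symmetric order in a split semisimple algebra has a symmetrising form $\sum_\chi c_\chi^{-1}\chi$. We call the valuation of $c_\chi$ the \emph{defect} of $\chi$.

Let $\Lambda'$ be one of $\cO(C_{3^a}\rtimes C_2)$, $\Gamma_a$ or $\Gamma_a\otimes\Gamma_b$, where $a,b\geq1$. In the first two cases we call the two simple modules \emph{adjacent}. In the third case the simple modules are indexed by $\{1,2\}^2$. Two of them are \emph{adjacent} if they differ in one coordinate, and \emph{opposite} if they differ in both.

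\begin{lemma}\label{graduated}
Let $\Lambda$ be a basic symmetric order in a split semisimple $K$-algebra, with primitive idempotents $e_i$. Suppose that there are bijections between the irreducible characters, and between the simple modules, of $\Lambda$ and $\Lambda'$ which preserve defects and decomposition numbers and induce an isomorphism $Z(\Lambda)\cong Z(\Lambda')$. Suppose also that each adjacent pair can be ordered as $(i,j)$ so that $e_i\Lambda e_j$ is cyclic over $e_i\Lambda e_i$ or over $e_j\Lambda e_j$. Then $\Lambda\cong\Lambda'$.
\end{lemma}

\begin{proof}
Identify $K\Lambda$ with $K\Lambda'$ so that the characters and the $e_i$ correspond. The two orders then have the same centre $Z$. We are still free to conjugate $\Lambda$ by units commuting with all $e_i$.

The decomposition numbers are at most $1$, so $e_i\Lambda e_i$ is commutative. It contains $Ze_i=e_i\Lambda'e_i$. The index of a commutative symmetric order in the maximal order is determined by the defects, so $e_i\Lambda e_i=Ze_i$. Since $\Lambda$ is symmetric,
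\begin{equation}\label{dual}
e_j\Lambda e_i=\{y\in e_jK\Lambda e_i:(e_i\Lambda e_j)y\subseteq Ze_i\},
\end{equation}
and likewise for $\Lambda'$.

For each adjacent pair, ordered as in the statement, choose generators of the $Z$-modules $e_i\Lambda e_j$ and $e_i\Lambda'e_j$. They have nonzero components at every character involving both $i$ and $j$. If such a character involves no other simple module, conjugate in its matrix factor so that the two components agree. In the first two cases this gives $\Lambda=\Lambda'$, by~\eqref{dual}.

In the third case one character $\psi$ remains, and it involves all four simple modules. It is the only character involving an opposite pair. So for all $i\neq j$, the lattice $e_i\Lambda e_j$ is obtained from $e_i\Lambda'e_j$ by multiplying the $\psi$-component by some $t_{ij}\in K^\times$. By~\eqref{dual} we may take $t_{ji}=t_{ij}^{-1}$.

Let $i,l$ be opposite and let $j$ be adjacent to both. Then $e_i\Lambda'e_j\Lambda'e_l=e_i\Lambda'e_l$, so $t_{ij}t_{jl}\in t_{il}\cO$. Interchanging $i$ and $l$ gives $t_{ij}t_{jl}\in t_{il}\cO^\times$. Hence the product of the four $t_{ij}$ around the square is a unit. If we rescale one of our generators by a suitable unit of $\cO$ at the outset, this product is $1$. We can then conjugate in the matrix factor of $\psi$ so that $t_{ij}=1$ for adjacent pairs. Now $t_{il}$ is a unit for opposite pairs, and $\Lambda=\Lambda'$.
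\end{proof}

\begin{proposition}\label{cyclic}
A block $B$ with abelian defect group $D$ and cyclic hyperfocal subgroup $Q$ is standard.
\end{proposition}

\begin{proof}
If $Q=1$, then $B$ is nilpotent. Otherwise $|E|=2$. Let $|Q|=3^a$, put $R=C_D(E)$, and let $A$ be a source algebra of $B$. By~\cite{Pu00}, $A=\bigoplus_{x\in R}Hx$, where the hyperfocal subalgebra $H$ is $D$-stable and contains $Q$.

For $\lambda\in\Irr(R)$, the automorphism $hx\mapsto\lambda(x)hx$ of $A$ is trivial modulo $J(\cO)$, so it fixes all local points. Comparing generalised decomposition numbers shows that it induces $\chi\mapsto\lambda*\chi$. The unit $z_x$ of Lemma~\ref{UP} therefore lies in $Hx$, and $A\cong H\otimes\cO R$. It remains to identify $H$.

By the Krull--Schmidt theorem for bimodules, $H$ is symmetric. The perfect isometry gives $Z(H)\cong Z(\cO(Q\rtimes E))$, and shows that all characters of $H$ have the same defect as those of $Q\rtimes E$. It also shows that $H$ has two simple modules, and that the exceptional characters have a common Brauer character. Of this Brauer character and those of the two nonexceptional characters, one is the sum of the other two.

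Multiplication $A\otimes_{\cO D}A\to A$ splits as a map of bimodules. Passing to identity components for the grading by $R$ shows that $H\otimes_{\cO Q}H\to H$ splits. Hence $\bar H=k\otimes H$ has finite representation type. For primitive idempotents $e,f$, it follows that $e\bar He$ is generated by one element, and that $e\bar Hf$ is cyclic over $e\bar He$ or over $f\bar Hf$ (see~\cite{Kup}). The same holds over $\cO$ by Nakayama's lemma.

In particular $eHe$ is commutative, so the decomposition numbers are at most $1$. The decomposition matrix is therefore that of $\cO(Q\rtimes E)$ or that of $\Gamma_a$. By Lemma~\ref{graduated} and the description of the centres in Section~\ref{standard}, $H$ is Morita equivalent to one of these algebras.
\end{proof}

\section{Crossed products}\label{crossed}

In this section $D$ has distinct invariants and $\Lambda=\Lambda(I,E,\alpha)$. Write $\Lambda=\Gamma_I\otimes c$, where $c=\cO_\alpha(P\rtimes E)$ and $P=D_{I'}$. The linear characters of $E$ permute the simple $c$-modules transitively. So $\Lambda$ is a matrix algebra over its basic algebra, and $\Pic(\Lambda)=\Out(\Lambda)$. This group is finite by~\cite{Ei}.

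The diagonal Cartan invariants of $\Gamma_a$ are $2$ and $(3^a+1)/2$, and those of $c$ are all equal. By Zsigmondy's theorem the numbers $(3^a+1)/4$, for $a\geq2$, are multiplicatively independent. Hence the ratios of the diagonal Cartan invariants of $\Lambda$ determine $I$. They also determine, for each $i\in I$, the ideal generated by the idempotent $e_2$ of $\Gamma_{a_i}$. The quotient of $\Lambda$ by the sum of these ideals is $c$. We obtain a homomorphism $\Pic(\Lambda)\to\Pic(c)$, split by $\theta\mapsto1\otimes\theta$.

\begin{lemma}\label{kernel}
The kernel of $\Pic(\Lambda)\to\Pic(c)$ is a $3$-group.
\end{lemma}

\begin{proof}
Write $\Lambda=\Gamma_a\otimes\Lambda'$, so that $\Lambda/\Lambda e_2\Lambda=\Lambda'$. By induction on $|I|$ it is enough to treat the kernel of $\Pic(\Lambda)\to\Pic(\Lambda')$. An element of this kernel is represented by an automorphism $\theta$ which fixes $e_1$ and $e_2$ and induces the identity on $\Lambda'$.

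The algebra $e_1\Lambda e_1$ consists of the pairs of elements of $\Lambda'$ that are congruent modulo $3^a$. Since $\theta$ preserves the ideal $\xi\eta\otimes\Lambda'$, it acts on these pairs as $(1,\theta')$, where $\theta'\equiv1$ modulo $3^a$. In particular it fixes $\xi\eta$. We have $\theta(\xi)=\xi\otimes u$ for a unit $u$ of $\Lambda'$. After composing with conjugation by $e_1+e_2\otimes u$ or its inverse, we may assume that $\theta$ fixes $\xi$. It then fixes $\eta$.

The annihilator of $\xi$ in $e_2\Lambda e_2=R_a\otimes\Lambda'$ is generated by $\gamma$, and $\theta$ induces $\theta'$ on the quotient by this ideal. Thus $\theta(\gamma)=\gamma v$ for a unit $v$ of the local ring $R_a\otimes Z(\Lambda')$. The roots of the minimal polynomial of $\gamma$ are the numbers $\zeta+\zeta^{-1}-2$ with $\zeta^{3^a}=1$. Only one of them has the same valuation as $3$, namely $-3$. Take a homomorphism $R_a\otimes Z(\Lambda')\to\cO$ sending $\gamma$ to $-3$. It sends $\theta(\gamma)$ to a root of the same valuation, so it sends $v$ to $1$. Hence $v\equiv1$ modulo the radical.

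It follows that $\theta$ acts unipotently on $k\otimes\Lambda$ modulo the square of its radical, and so on $k\otimes\Lambda$. Thus $\theta^{3^n}$ tends to the identity $3$-adically. By Maranda's theorem it is inner for large $n$.
\end{proof}

We use Livesey's theorem~\cite{Liv}: every Morita self-equivalence of a block with normal abelian defect group and abelian inertial quotient has linear source. For crossed products we refer to K\"ulshammer~\cite{Ku}.

\begin{proposition}\label{coprime}
Let $b$ be a standard block whose defect group has distinct invariants, and let $X$ be a finite $3'$-group. Every block of a crossed product of $b$ with $X$ is Morita equivalent to a standard algebra.
\end{proposition}

\begin{proof}
Passing to basic algebras and then to a matrix algebra, we may replace $b$ by $\Lambda=\Gamma_I\otimes c$. Let $\omega:X\to\Out(\Lambda)$ be the outer action. By Livesey's theorem and~\cite[Theorem 1.1]{BKL}, $\Pic(c)$ is the product of a normal $3$-subgroup and the subgroup $\mathcal T(c)$ of trivial source bimodules. By Lemma~\ref{kernel} and the Schur--Zassenhaus theorem, we may assume that $\omega(X)\leq\mathcal T(c)$.

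The inclusions $k^\times\subseteq Z(c)^\times\subseteq Z(\Lambda)^\times$ induce isomorphisms on $H^n(X,-)$ for $n\geq1$. Crossed products with a given outer action are obstructed by $H^3$ and classified by $H^2$. So ours has the form $\Gamma_I\otimes A$, where $A$ is a crossed product of $c$ with $X$.

The algebra $c$ is its own source algebra, so the elements of $\mathcal T(c)$ are induced by automorphisms stabilising $P$ (see~\cite{BKL}). Hence the group $U$ of homogeneous units of $A$ which normalise $P$ maps onto $X$. The kernel is an extension of $E$ by $(c^P)^\times=k^\times\times(1+J(c^P))$. Thus $U/(1+J(c^P))$ is a central extension of a $3'$-group $Y$ by $k^\times$.

Applying the Schur--Zassenhaus argument along the powers of $J(c^P)$, we find a complement to $1+J(c^P)$ in $U$ containing $k^\times$. Its intersection with $c$ is conjugate under $1+J(c^P)$ to the given central extension of $E$. So the complement and $P$ generate $A$, and comparing ranks gives $A\cong\cO_\beta(P\rtimes Y)$ for some $\beta$. Each block of this algebra is Morita equivalent to some $\cO_{\alpha'}(P\rtimes E')$, where $E'$ is a $3'$-subgroup of $\Aut(P)$, by~\cite[Theorem 6.14.1]{Lin}. As $P$ has distinct invariants, $E'$ is an elementary abelian $2$-group.
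\end{proof}

\begin{proposition}\label{distinct}
Different triples for $D$ give algebras which are not Morita equivalent.
\end{proposition}

\begin{proof}
We have seen that the Morita equivalence class of $\Lambda$ determines $I$ and the class of $c$. Let $M$ induce a Morita equivalence between $c$ and $c'=\cO_{\alpha'}(P\rtimes E')$. Together with its inverse it gives a self-equivalence of $c\otimes c'$ interchanging the factors. By Livesey's theorem this has linear source, and hence so does $M$. The equivalence is therefore basic, so some automorphism of $P$ carries $(E,\alpha)$ to $(E',\alpha')$ (see~\cite[Chapter 9]{Lin}). Since $\{\pm1\}^{I'}$ is an abelian complement to a normal subgroup of $\Aut(P)$, we get $E=E'$ and $\alpha=\alpha'$.
\end{proof}

\section{Blocks of quasisimple groups}\label{quasisimple}

Throughout this section $\bG$ is a simple, simply connected algebraic group in characteristic different from $3$, with Steinberg endomorphism $F$ and field parameter $q$. We let $3^a$ be the $3$-part of $q^2-1$. Each block of a central quotient of $\bG^F$ lies in a series $\cE_3(\bG^F,s)$, where $s\in\bG^{*F}$ is a semisimple $3'$-element. We call $s$ its \emph{label}. The label is \emph{isolated} if $C^\circ_{\bG^*}(s)$ lies in no proper Levi subgroup.

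\subsection{Isolated blocks}

\begin{proposition}\label{isolated}
Let $b$ be a block of a quasisimple group $L$ with abelian defect groups. Suppose that its hyperfocal subgroup $Q$ is noncyclic and has distinct invariants. Then $L$ is a central quotient of some $\bG^F$. Either the label $s$ is not isolated, or $L={}^3D_4(q)$ and $s$ is an involution.
\end{proposition}

\begin{proof}
The group $Q$ is not homocyclic, and it contains $C_9\times C_3$. It is unchanged on factoring out $O_3(Z(L))$, and we do this while excluding the other quasisimple groups.

For alternating groups and their double covers, abelian defect groups are elementary abelian. In defining characteristic $3$, a nontrivial defect group is a Sylow subgroup, and if it is abelian and noncyclic then it is elementary abelian.

Next let $L/Z(L)$ be a sporadic group, the Tits group, or a group of Lie type in characteristic $2$ with exceptional multiplier. If $y$ is the cube of an element of order $9$ in one of these groups, then $O_3(C_L(y))$ is nonabelian (see~\cite{Atlas,GLS}). But an abelian defect group containing $y$ is a defect group of a block of $C_L(y)$, and so contains $O_3(C_L(y))$. These groups therefore do not occur.

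So $L$ is a central quotient of $\bG^F$. Suppose that $s$ is isolated. We use the list of isolated elements in~\cite{Bo}.

If $\bG^F=SL_n(\epsilon q)$, then $s=1$. When $3\nmid q-\epsilon$, the abelian defect groups of unipotent blocks are homocyclic~\cite{CE}. When $3\mid q-\epsilon$, the block is principal, and an abelian Sylow $3$-subgroup of $L$ is cyclic or has order $9$.

In types $B$, $C$ and $D$, other than ${}^3D_4$, we have $s^2=1$. By~\cite[Th\'eor\`eme 1.4]{En08}, the defect groups of $b$ are isomorphic to those of a unipotent block of a group dual to $C^\circ_{\bG^*}(s)$. Up to isogeny this is a product of symplectic and orthogonal groups over $\mathbb F_q$ or $\mathbb F_{q^2}$. By~\cite{CE}, such a defect group is homocyclic of exponent $3^a$ if it is abelian and nontrivial.

Let $F$ be a Frobenius endomorphism and $\bG$ of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Let $P$ be a defect group of the corresponding block of $\bG^F$, and let $e\in\{1,2\}$ be the order of $q$ modulo $3$. If $P$ is abelian, then $P=Z(\bJ)^F_3$ for an $e$-split Levi subgroup $\bJ$, by~\cite{En00} and~\cite[Theorem 1.2]{KM}. The torus $Z^\circ(\bJ)$ lies in the centraliser of a Sylow $\Phi_e$-torus, so its order polynomial involves only $\Phi_1$ and $\Phi_2$. Hence $Z^\circ(\bJ)^F_3$ is homocyclic. Since $Z(\bJ)=Z^\circ(\bJ)Z(\bG)$, the group $P$ is either this homocyclic group or its direct product with $Z(\bG)^F_3$. In both cases $Q$ is homocyclic.

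If $P$ is nonabelian, then $\bG^F=E_6(\epsilon q)$ with $3\mid q-\epsilon$. By the same references there are three isolated blocks of noncentral defect. The principal block and the block labelled by an involution have nonabelian defect groups modulo the centre. The unipotent block associated with a Levi subgroup of type $D_4$ has defect groups of order $3^{2a+1}$. These are abelian modulo the centre only when $a=1$, and then $|Q|\leq9$.

The Suzuki groups have order prime to $3$. For ${}^2F_4$ and ${}^3D_4$, the principal block has nonabelian defect groups and the other unipotent blocks have defect zero~\cite{Ma,DM}. The only isolated label left is an involution in type ${}^3D_4$.
\end{proof}

\begin{proposition}\label{triality}
Let $G={}^3D_4(q)$ with $q$ prime to $6$. The block $b$ of $\cO G$ labelled by an involution $s$ is standard.
\end{proposition}

\begin{proof}
The centraliser of $s$ has type $A_1(q)A_1(q^3)$. By~\cite{DM,Ge}, $\cE_3(G,s)$ is a single block, with four simple modules and defect group $D\cong C_{3^a}\times C_{3^{a+1}}$. Its inertial quotient $E$ embeds in $\{\pm1\}^2$. As $l(b)=4$, Lemma~\ref{UP} shows that $|E|=4$ and that $b$ is perfectly isometric to $\cO(D\rtimes E)$.

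Let $TU$ be a Borel subgroup of $G$, where $|T|=(q-1)(q^3-1)$. Let $\theta$ be a character of $T$ of order $2$ corresponding to $s$. Its stabiliser in the Weyl group has order $4$.

Suppose first that $3\mid q-1$. We argue as in Puig~\cite{Pu90}. Take $D=O_3(T)$, and let $i\in b$ be the product of the idempotents belonging to the trivial character of $U$ and to the restriction of $\theta$ to $O_{3'}(T)$. Then $i$ commutes with $D$ and $\Br_D(i)\neq0$, so $ibi$ contains a source algebra. By the Bruhat decomposition, $ibi$ has rank $4|D|$. A source algebra contains $\cO(D\rtimes E)$ as an $\cO$-pure subalgebra~\cite[Section 6.15]{Lin}. Comparing ranks, the source algebra is $\cO(D\rtimes E)$.

Now suppose that $3\mid q+1$. We apply Lemma~\ref{graduated} with $\Lambda'=\Gamma_a\otimes\Gamma_{a+1}$.

Jordan decomposition labels $\Irr(b)$ by pairs $(x_1,x_2)$, where $x_1$ and $x_2$ lie in the principal blocks of $PGL_2(q)$ and $PGL_2(q^3)$. Each $x_i$ is trivial, Steinberg or exceptional. All these characters are uniform, so their Brauer characters satisfy the same linear relations as those of the products $x_1\otimes x_2$. Thus there are nine different Brauer characters, forming a $3\times3$ array whose linearly dependent triples are its rows and columns. The same holds for $D\rtimes E$, and a perfect isometry preserves this structure together with the number of characters in each cell. Using the symmetries of the centres noted in Section~\ref{standard}, we obtain a bijection from $\Irr(b)$ to the characters of $\Lambda'$ which respects the nine cells and the defects, and induces an isomorphism of centres.

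For $i=1,2$, let $L_i\geq T$ be the split Levi subgroup such that the centraliser of $s$ in its dual contains just the $i$th factor of type $A_1$. Let $Y_i$ be the part of the Gelfand--Graev $\cO L_i$-module lying in $\cE_3(L_i,s)$, and define $Y$ in the same way for $G$. The four projective modules
\[P_{11}=R_T^G\theta,\qquad P_{21}=R_{L_1}^GY_1,\qquad P_{12}=R_{L_2}^GY_2,\qquad P_{22}=Y\]
have the same characters as the indecomposable projective $\Lambda'$-modules, because Jordan decomposition commutes with Deligne--Lusztig induction. Each is supported on a $2\times2$ subarray. Up to scalars there is only one virtual projective character with such a support, so these modules are indecomposable. Hence the decomposition matrices agree.

It remains to check the condition on adjacent pairs. We have ${}^*R^G_{L_i}$ of the Gelfand--Graev module of $G$ isomorphic to that of $L_i$ (see~\cite{DF}). Therefore
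\[\Hom_G(R_{L_i}^GY_i,Y)\cong\End_{L_i}(Y_i),\]
and this is cyclic over $\End_G(R_{L_i}^GY_i)$.

By the Mackey formula and~\cite{HL}, the part of ${}^*R^G_{L_i}P_{11}$ in $\cE_3(L_i,s)$ is a direct sum of copies of $R_T^{L_i}\theta$. The module $\Hom_{L_i}(R_T^{L_i}\theta,Y_i)$ has rank one, say with generator $f$. So every map ${}^*R^G_{L_i}P_{11}\to Y_i$ factors through $f$. By adjunction,
\[\Hom_G(P_{11},R_{L_i}^GY_i)=R_{L_i}^G(f)\circ\End_G(P_{11}).\]
This deals with all four adjacent pairs, and $b$ is Morita equivalent to $\Gamma_a\otimes\Gamma_{a+1}$.
\end{proof}

\subsection{Blocks which are not isolated}

That field automorphisms of order $p$ tend to produce nonabelian defect groups is familiar from work on the height zero conjecture (compare~\cite[Section 4]{MNST}). We need the following form.

\begin{lemma}\label{field}
Let $L=\bG^F/Z$ be quasisimple, not of type $D_4$ or ${}^3D_4$. Suppose that $L\lhd LD$, where $D$ is an abelian defect group of a block of $LD$ covering a stable block of $L$. Suppose that the hyperfocal subgroup $Q$ is noncyclic and has distinct invariants. Then $D$ induces inner-diagonal automorphisms on $L$.
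\end{lemma}

\begin{proof}
Let $E$ be the inertial quotient. Suppose that $d\in D$ induces an automorphism which is not inner-diagonal. Since $Q\leq L$, we may take $d\in C_D(E)$. After replacing $d$ by a generator of $\langle d\rangle$, it is induced by a Steinberg endomorphism $F_1$ of $\bG$ commuting with $F$, such that $F_1^m=\mathrm{ad}(g)\circ F$ for some $g\in\bG$ and some power $m>1$ of $3$.

Some element of $Q$ of order at least $9$ is inverted by an element of $E$. Represent the latter by a $2$-element of $L$, and lift this to a $2$-element $n\in\bG^F$. There is then a $3$-element $x\in\bG^F$, inverted by $n$, whose image $\bar x$ lies in $Q$ and has order at least $9$. The image of $n$ centralises $d$, so $F_1(n)\in nZ$.

Let $y\in\bG^F$ be a $3$-element inverted by $n$ whose image lies in $D$. We claim that $F_1(y)=y$. The map $u\mapsto u^{-1}F_1(u)$ is a homomorphism from the preimage of $D\cap L$ to $Z$. It takes the same value at $y$ and at $y^n=y^{-1}$, and so is trivial at $y$. This proves the claim.

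In particular $F_1$ fixes $x$. Hence $g$ lies in the connected reductive group $\bC=C_\bG(x)$, and $F=F_1^m$ on $Z(\bC)$. Also $n$ normalises $\bC$ and $n^2\in\bC$. So
\[\bS=\{u^{-1}u^n:u\in Z^\circ(\bC)\}\]
is an $F_1$-stable torus inverted by $n$. The order of $Z(\bC)/Z^\circ(\bC)Z(\bG)$ divides a coefficient of the highest root, so is at most $6$. Thus $x^3\in Z^\circ(\bC)Z(\bG)$, and $1\neq x^6\in\bS^F$.

The image in $L$ of the Sylow $3$-subgroup of $\bS^F$ lies in $O_3(C_L(\bar x))$. This is contained in $D\cap L$, which is a defect group of a block of $C_L(\bar x)$. By the claim, $|\bS^{F_1^m}|_3=|\bS^{F_1}|_3>1$. However, computing determinants on the cocharacter lattice of $\bS$,
\[[\bS^{F_1^3}:\bS^{F_1}]=\det(1+F_1+F_1^2)\equiv\det(F_1-1)^2\equiv0\pmod 3.\]
This is a contradiction.
\end{proof}

\begin{proposition}\label{BR}
Let $L=\bG^F/Z$ be a quasisimple normal subgroup of a finite group $M$, and suppose that $M$ induces inner-diagonal automorphisms on $L$. Let $C$ be a block of $\cO M$ with defect group $D$, covering a block of $L$ whose label $s$ is not isolated. Then there is a block $C'$ with defect group $D$ such that:
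\begin{enumerate}[(i)]
\item $C$ is Morita equivalent to a block of a crossed product of $C'$ with a $3'$-group;
\item $C'$ is Morita equivalent to a block of a group $M_1$ with $\nu(M_1)<\nu(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a regular embedding $\bG\leq\tilde\bG$. Let $G'/\bG^F$ be the Hall $3'$-subgroup of the abelian group $\tilde\bG^F/\bG^F$, and put $L'=G'/Z$. The action on $L$ gives a homomorphism $\varphi:M\to\tilde\bG^F/Z(\tilde\bG^F)$, through which $M$ acts on $L'$. Put
\[M'=(L'\rtimes M)/\{(l^{-1},l):l\in L\}.\]
Then $\varphi$ extends to $M'=L'M$, and $M$ is normal in $M'$ with abelian $3'$-quotient. Let $C'$ be a block of $M'$ covering $C$. It has defect group $D$. The skew group algebra of $\Irr(M'/M)$ over $\cO M'$ is a matrix algebra over $\cO M$. Passing to the stabiliser of $C'$ in $\Irr(M'/M)$ gives (i).

The block $C'$ covers a block of $L'$ lying below $\cE_3(\tilde\bG^F,\tilde s)$, for some $3'$-element $\tilde s$ mapping to $s$. The centraliser of $\tilde s$ is connected, so it lies in a proper $F$-stable Levi subgroup. Let $\tilde\bJ\leq\tilde\bG$ be dual to this, and let $e$ and $f$ be the central idempotents of $\cO\tilde\bG^F$ and $\cO\tilde\bJ^F$ associated with $\tilde s$. By~\cite{BR}, the cohomology of a Deligne--Lusztig variety gives a Morita equivalence between $\cO\tilde\bG^Fe$ and $\cO\tilde\bJ^Ff$, on which $Z(\tilde\bG^F)$ acts in the same way from both sides.

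The variety is the disjoint union of the translates of the corresponding variety for $\bG$, indexed by $\tilde\bG^F/\bG^F$. Also $e$ and $f$ are supported on $3'$-elements. Hence the equivalence is graded by $\tilde\bG^F/G'$. Its identity component is a Morita bimodule for $\cO G'e$ and $\cO J'f$, where $J'=\tilde\bJ^F\cap G'$, and $\tilde\bJ^F/Z(\tilde\bG^F)$ acts on it by conjugation. The equivalence passes to the quotients by $Z$.

Let $M_1\leq M'$ be the preimage of $\tilde\bJ^F/Z(\tilde\bG^F)$ under $\varphi$. Then $M'=L'M_1$ and $L'\cap M_1=J'/Z$. Through $\varphi$, our bimodule extends to the subgroup of $M'\times M_1$ generated by $L'\times J'/Z$ and the diagonal copy of $M_1$. By~\cite[Theorem 3.4]{Mar}, $C'$ is Morita equivalent to a block of $M_1$.

Finally, $O_{3'}(Z(M))$ and the image of $O_{3'}(Z(\tilde\bG^F))$ are central in $M'$. So if $\delta$ is the order of the group of outer diagonal automorphisms of $L$, then
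\[\nu(M_1)\leq\nu(M)\,\delta/[\tilde\bG^F:\tilde\bJ^F].\]
The index on the right is that of a proper subgroup of $L$, and so exceeds $\delta$. This gives (ii).
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show first that every block whose defect group has distinct invariants is standard. Let $(G,B)$ be a counterexample with $\nu(G)$ minimal, over all such defect groups, and let $D$ be its defect group. By Lemmas~\ref{defect} and~\ref{reduced} we may assume that $(G,B)$ is reduced. In particular $O_{3'}(G)$ is central.

\medskip\noindent\emph{Step 1: the components.}
Let $L_1,\ldots,L_n$ be the components of $G$, allowing $n=0$, and put $N_0=L_1\cdots L_nO_{3'}(G)$. Let $b_0$ be the block of $N_0$ covered by $B$, and let $b_j$ be the block of $L_j$ covered by $b_0$. No $b_j$ with $j\geq1$ is nilpotent, since otherwise $B$ would cover a nilpotent block of the normal closure of $L_j$. So $D\cap L_j$ is not central in $L_j$. As $D$ is abelian, it normalises $L_j$.

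By Lemma~\ref{ND}, the blocks of $M=N_0D$ and of $L_jD$ covering $b_0$ and $b_j$ have defect group $D$. Write $b_M$ for the first of these, and $E_j$ for the inertial quotient of the second. Then $Q_j=[D,E_j]\neq1$ is the hyperfocal subgroup of $b_j$. It is a direct factor of $D$, so it has distinct invariants.

If $i\neq j$, then $E_j$ centralises $Q_i$, so $Q_i\times Q_j$ is a direct factor of $D$. Hence $Q_i\not\cong Q_j$. It follows that each $L_j$ is normal in $G$.

The block of $C_G(O_3(G))$ covered by $B$ is $G$-stable. So $G/C_G(O_3(G))$ is the automiser of $O_3(G)$ in the fusion system of $B$, and is a $2$-group. Since $C_G(F^*(G))\leq F^*(G)=N_0O_3(G)$, Schreier's conjecture shows that $G/N_0$ is solvable. By Lemma~\ref{reduced}(ii), $M/N_0$ is a Sylow $3$-subgroup of $G/N_0$.

\medskip\noindent\emph{Step 2: the block $b_M$ is standard.}
Suppose that some $Q_j$ is noncyclic, with $L_j$ not of type $D_4$ or ${}^3D_4$. By Proposition~\ref{isolated}, $L_j$ is of Lie type and the label of $b_j$ is not isolated. By Lemma~\ref{field}, $M$ induces inner-diagonal automorphisms on $L_j$. Apply Proposition~\ref{BR} to $b_M$. Since $\nu(M)\leq\nu(G)$, the block $C'$ is standard by Lemma~\ref{defect} and minimality. So $b_M$ is standard by Proposition~\ref{coprime}.

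We may therefore assume that $L_j$ has type $D_4$ or ${}^3D_4$ whenever $Q_j$ is noncyclic. We claim that $D\cap L_j=Q_j$ then has rank two. This is clear for ${}^3D_4(q)$, which has $3$-rank two. For $D_4(q)$, decomposing the natural module shows that an abelian defect group is a direct product of cyclic groups of orders $(q^{d_i}\pm1)_3$, with $\sum d_i\leq4$. Two different invariants can occur only when the $d_i$ are $3$ and $1$. The claim follows.

Now every $b_j$ is standard. If $Q_j$ is cyclic, this is Proposition~\ref{cyclic}. If $Q_j$ is noncyclic and the label is isolated, it follows from Propositions~\ref{isolated} and~\ref{triality}. In the remaining case $b_j$ has defect group $Q_j$, and we apply Proposition~\ref{BR} to $L_j$ itself, followed by minimality and Proposition~\ref{coprime}. By Lemma~\ref{closure}(i), $b_0$ is standard.

Each $Q_j$ has rank at most two, so Lemma~\ref{UP} applies to $L_jD$. Let $d\in D$. Since $D=Q_j\times C_D(E_j)$ with $Q_j\leq L_j$, the block of $L_jD$ has a central unit $z_j\in b_jd$ of finite order. Then $y_j=z_j^{-1}d$ is a unit of $b_j$ of finite order. It commutes with $D$, and acts on $b_j$ as $d$ does. Hence
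\[d\,y_1^{-1}\cdots y_n^{-1}\,1_{b_0}\in b_0d\]
is a central unit of $b_M$ of finite order. Applying Lemma~\ref{closure}(ii) along a chain of subgroups of index $3$ from $N_0$ to $M$, we see that $b_M$ is standard.

\medskip\noindent\emph{Step 3: from $M$ to $G$.}
Let $H\lhd G$ consist of the elements acting on $b_0$ by inner automorphisms. Then $M\leq H$ by Lemma~\ref{ND}. Put $N_1/N_0=O_{3'}(H/N_0)$ and $N_2=N_1D$. A solvable group with abelian Sylow $3$-subgroups has $3$-length at most one. So $N_2$ is normal in $G$, of index prime to $3$.

We compare $N_2$ with $M$ by Dade's method~\cite{Da}. The homogeneous units of $\cO N_11_{b_0}$ which centralise $b_0$ form a central extension of $N_1/N_0$ by $k^\times\times(1+J(Z(b_0)))$. In this group $1+J(Z(b_0))$ has a unique complement containing $k^\times$. The complement spans a twisted group algebra $S_0$ of $N_1/N_0$, which is $D$-stable by uniqueness, and $\cO N_11_{b_0}=b_0\otimes S_0$.

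The block of $N_1$ covered by $B$ is thus $b_0\otimes S$, where $S$ is a $D$-stable matrix algebra of degree prime to $3$. The action of the $3$-group $M/N_0$ on $S$ lifts to a homomorphism $M/N_0\to S^\times$. Hence the block of $N_2$ covered by $B$ is isomorphic to $b_M\otimes S$, and is standard by Step 2. By Proposition~\ref{coprime}, $B$ is standard, a contradiction.

\medskip
So every block with defect group $D$ is Morita equivalent to some $\Lambda(I,E,\alpha)$. The triple is unique by Proposition~\ref{distinct}, and we saw in the introduction that every triple occurs. If $E$ is elementary abelian of order $2^m$, then $|H^2(E,k^\times)|=2^{m(m-1)/2}$. By the $q$-binomial theorem, the number of pairs $(E,\alpha)$ with $E\leq\{\pm1\}^u$ is
\[\sum_{m=0}^{u}\binom{u}{m}_{\!2}\,2^{m(m-1)/2}=\prod_{i=0}^{u-1}(2^i+1).\]
Summing over $I$, with $u=r-|I|$, gives the stated number.
\end{proof}

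\section{Derived equivalences}\label{derived}

\begin{proof}[Proof of Corollary~\ref{broue}]
The conjecture is known for cyclic defect groups (see~\cite[Chapter 11]{Lin}), so let $D=C_m\times C_n$, where $m\neq n$ are nontrivial powers of $3$. The cyclic case also shows that $\Gamma_i$ is derived equivalent to $\cO(C_{3^i}\rtimes C_2)$. By Theorem~\ref{main}, a block $B$ with defect group $D$ is therefore derived equivalent to one of the six algebras $\cO_\alpha(D\rtimes E)$. Their numbers of irreducible characters and of simple modules are as follows.
\[\begin{array}{|l|c|c|}
\hline
(E,\alpha) & k & l\\
\hline
E=1 & mn & 1\\
E=\langle(-1,1)\rangle & (m+3)n/2 & 2\\
E=\langle(1,-1)\rangle & m(n+3)/2 & 2\\
E=\langle(-1,-1)\rangle & (mn+3)/2 & 2\\
|E|=4,\ \alpha=1 & (m+3)(n+3)/4 & 4\\
|E|=4,\ \alpha\neq1 & (m+3)(n+3)/4-3 & 1\\
\hline
\end{array}\]
These six pairs are different. The Brauer correspondent of $B$ is Morita equivalent to one of the same six algebras. It has the same invariants $k$ and $l$ as $B$, by Lemma~\ref{UP} or because $B$ is nilpotent. Hence the two algebras coincide.
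\end{proof}

\end{document}
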